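\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\reg{\operatorname{reg}}
\newcommand\sdeg{\operatorname{sat.deg}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\sat{\mathrm{sat}}
\newcommand\PP{\mathbb P}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\OO{\mathcal O}
\newcommand\II{\mathcal I}
\newcommand\JJ{\mathcal J}
\newcommand\FF{\mathcal F}
\newcommand\EE{\mathcal E}
\newcommand\UU{\mathcal U}
\newcommand\mm{\mathfrak m}

\begin{document}

\title{On the regularity of powers of the ideal of a projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

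\begin{abstract}
Let $X\subset\PP^r$ be an $m$-regular complex projective variety. Ein, H\`a and Lazarsfeld proved that $\II_X^a$ is $am$-regular when $\dim X\le 2$, and left open whether this holds for smooth varieties of higher dimension.

First, we show that it fails in every dimension at least three. In particular, for each $d\ge2$ we construct a smooth arithmetically Cohen--Macaulay threefold in $\PP^6$ with $\reg(\II_X)=6d-2$ and $\reg(\II_X^2)=13d-5$. Next, we show that for singular varieties there is no bound at all in terms of $a$, $m$ and $\dim X$. For each $a\ge 2$, the regularity of $\II_X^a$ is unbounded on $3$-regular toric threefolds. The regularity of the $a$-th power of the homogeneous ideal is unbounded on $3$-regular toric surfaces and on $3$-regular projectively normal toric fourfolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The behaviour of Castelnuovo--Mumford regularity under taking powers of an ideal has been studied for more than thirty years, by geometric and by algebraic methods (\cite{BEL}, \cite{GGP}, \cite{Ch}, \cite{St}, \cite{Si}, \cite{Co}, \cite{EHL}, \cite{HNT} etc.). A basic problem is to decide how far the regularity of a variety controls that of the powers of its ideal.

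We work over $\CC$, and varieties are reduced and irreducible. Let $X\subset\PP^r$ be a closed subscheme with ideal sheaf $\II_X$ and saturated ideal $I_X\subset S=\CC[x_0,\dots,x_r]$. We call $X$ \emph{$m$-regular} if $H^p(\II_X(m-p))=0$ for all $p\ge1$. For a homogeneous ideal $J$, the \emph{saturation degree} $\sdeg(J)$ is the least integer from which on $J$ agrees with $J^{\sat}$. The regularity of the ideal $I_X^a$ then has two parts:
\[
\reg(I_X^a)=\max\{\reg(\II_X^a),\ \sdeg(I_X^a)\}.
\]

Let us recall what is known for an $m$-regular $X$.
\begin{itemize}
\item (Bertram--Ein--Lazarsfeld, 1991) If $X$ is smooth of codimension $e$, then $\reg(\II_X^a)\le am+(e-1)(m-1)$ \cite{BEL}.
\item (Geramita--Gimigliano--Pitteloud, 1995; Chandler, 1997) If $X$ is finite, then $\reg(I_X^a)\le am$ \cite{GGP,Ch}. See \cite{Si} for products of ideals.
\item (Terai; Sturmfels, 2000; Conca, 2006) The inequality $\reg(I^2)\le2\reg(I)$ fails for certain monomial ideals \cite{St}, and for the prime ideal of $3$-minors of a generic symmetric $4\times4$ matrix \cite{Co}. These ideals define singular schemes.
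\item (Ein--H\`a--Lazarsfeld, 2022) If $X$ is a reduced curve, then $\sdeg(I_X^a)\le am$. If $X$ is a reduced curve or surface, then $\reg(\II_X^a)\le am$ \cite[Section 1]{EHL}.
\end{itemize}
Ein, H\`a and Lazarsfeld point out in their introduction that they know no smooth variety of higher dimension for which the analogous statements fail. For ideal sheaves, this leaves the following question.
\begin{center}
\emph{Does $\reg(\II_X^a)\le a\cdot\reg(\II_X)$ hold for every smooth projective variety $X$?}
\end{center}

Our first main result gives a negative answer in every dimension not covered by their theorem.

\begin{thm}\label{thmA}
Let $d\ge2$ be an integer.
\begin{itemize}
\item[(a)] There is a smooth arithmetically Cohen--Macaulay threefold $X\subset\PP^6$ with
\[
\reg(\II_X)=6d-2\qquad\text{and}\qquad \reg(\II_X^2)=13d-5=2\reg(\II_X)+(d-1).
\]
\item[(b)] For every $n\ge3$ there is a smooth projectively normal variety $X$ of dimension $n$ with $\reg(\II_X)=6d-2$ and $\reg(\II_X^2)\ge13d-5$.
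\end{itemize}
\end{thm}

Thus the inequality cannot be repaired by adding a constant that depends on the ambient space. The proof starts from a threefold on the quadric $Q^5$, built from two copies of the spinor bundle. This threefold satisfies the inequality, but the spinor sequence produces a class in $H^1$ of the square of its ideal sheaf. Pulling back by an endomorphism of $\PP^6$ moves this class beyond the bound.

For singular varieties, one may still hope for a weaker bound in terms of $a$, $m$ and $\dim X$. Our second main result shows that there is none, even for toric prime ideals of regularity at most three. Here toric varieties are not assumed to be normal.

\begin{thm}\label{thmB}
For every $b\ge6$ there are a $3$-regular toric surface $Y_b$ and a $3$-regular projectively normal toric fourfold $Z_b$ with the following properties. Let $X$ be $Y_b$ or $Z_b$, and let $2\le a\le b/3$. Then
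\begin{itemize}
\item[(a)] $\reg(I_X^a)\ge\sdeg(I_X^a)>b-a$;
\item[(b)] the projective cone $\widehat X$ over $X$ is $3$-regular, and $\reg(\II_{\widehat X}^a)>b-a$.
\end{itemize}
\end{thm}

By the results of \cite{EHL} recalled above, the dimensions of the surface $Y_b$ in (a) and of the threefold $\widehat Y_b$ in (b) are the smallest possible. To our knowledge, it was not previously known that $\reg(I^2)$ can be unbounded on prime ideals $I$ of bounded regularity.

We prove Theorem~\ref{thmA} in Section~\ref{sec_smooth} and Theorem~\ref{thmB} in Section~\ref{sec_toric}. Our smooth examples concern the square only. In Section~\ref{sec_questions} we discuss higher powers and other questions that we leave open.

\section{Smooth varieties and squares of ideal sheaves}\label{sec_smooth}

For a coherent sheaf $\FF$ on $\PP^r$ and $p\ge1$, put
\[
t_p(\FF)=\sup\{t\in\ZZ: H^p(\FF(t))\neq0\}\in\ZZ\cup\{-\infty\}.
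\]
Then
\begin{equation}\label{eq_reg}
\reg(\FF)=\max_{p\ge1}\,\{t_p(\FF)+p+1\}.
\end{equation}

\subsection{A threefold on the five-dimensional quadric}

Let $Q\subset\PP^6$ be a smooth quadric, so that $\omega_Q=\OO_Q(-5)$. Let $\UU$ be the dual of the spinor bundle on $Q$. By \cite[Theorems 2.3 and 2.8]{Ot}, $\UU$ has rank $4$, there is an exact sequence
\begin{equation}\label{eq_spinor}
0\to\UU(-1)\to\OO_Q^{8}\to\UU\to0,
\end{equation}
and
\begin{equation}\label{eq_spinor2}
\UU^*\cong\UU(-1),\qquad H^0(\UU(-1))=0,\qquad H^p(\UU(t))=0\quad(1\le p\le4,\ t\in\ZZ).
\end{equation}
In particular, $\UU$ is globally generated and $\det\UU=\OO_Q(2)$.

\begin{lemma}\label{lem_spinor}
The bundles $\UU$ and $\UU\otimes\UU$ are $0$-regular, and $H^1(\UU\otimes\UU(-2))\ne0$.
\end{lemma}

\begin{proof}
By Serre duality, $H^5(\UU(-5))\cong H^0(\UU^*)^*=0$. Together with \eqref{eq_spinor2}, this shows that $\UU$ is $0$-regular. Tensoring \eqref{eq_spinor} with $\UU(-p)$ now gives injections
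\[
H^p(\UU\otimes\UU(-p))\hookrightarrow H^{p+1}(\UU\otimes\UU(-p-1))\qquad(p\ge1).
\]
Since $H^6$ vanishes on $Q$, the bundle $\UU\otimes\UU$ is $0$-regular.

The sequence \eqref{eq_spinor} does not split, because $\UU(-1)$ has no sections. So it defines a nonzero element of $\operatorname{Ext}^1_Q(\UU,\UU(-1))\cong H^1(\UU\otimes\UU(-2))$.
\end{proof}

\begin{definition}
Put $\EE=\UU\oplus\UU$, and let $\theta:\OO_Q^7\to\EE$ be a general homomorphism. We denote by $X_1\subset Q$ the subscheme defined by the maximal minors of $\theta$. We write $\II\subset\OO_{\PP^6}$ and $\JJ\subset\OO_Q$ for its ideal sheaves.
\end{definition}

This is the classical Bourbaki construction. Since $\EE$ is globally generated, the evaluation map from $Q\times H^0(\EE)^7$ to the total space of $\EE^7$ is smooth. The $8\times7$ matrices of rank at most $5$ have codimension $6>\dim Q$, and those of rank $6$ form a smooth locus of codimension $2$. Hence $\theta$ has rank at least $6$ everywhere, and by generic smoothness $X_1$ is empty or smooth of pure dimension $3$. As $\det\EE=\OO_Q(4)$, we have the Hilbert--Burch sequence
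\begin{equation}\label{eq_HB}
0\to\OO_Q^7\xrightarrow{\ \theta\ }\EE\to\JJ(4)\to0.
\end{equation}

\begin{proposition}\label{prop_base}
The scheme $X_1$ is a smooth connected threefold, and the following hold.
\begin{itemize}
\item[(a)] $t_p(\II)=-\infty$ for $p=1,2,3,5$, while $t_4(\II)=-1$ and $t_6(\II)=-7$.
\item[(b)] $t_p(\II^2)\le7-p$ for all $p\ge1$, and $t_1(\II^2)=6$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The sequence $0\to\OO_{\PP^6}(-2)\to\II\to\JJ\to0$ gives $H^p(\II(t))\cong H^p(\JJ(t))$ for $1\le p\le4$. Neither $\OO_Q$ nor $\EE$ has intermediate cohomology. So by \eqref{eq_HB} these groups vanish for $p\le3$, and
\[
H^4(\II(t))\cong\ker\big(H^5(\OO_Q(t-4))^7\to H^5(\EE(t-4))\big).
\]
For $t\ge0$ the source is zero. For $t=-1$ the source has dimension $7$ and the target is zero. Hence $t_4(\II)=-1$, and in particular $X_1$ is not empty. It is connected because $H^1(\II)=0$. Finally, $H^p(\II(t))\cong H^p(\OO_{\PP^6}(t))$ for $p=5,6$, because $\dim X_1=3$.

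(b) The symmetric square of the two-term complex $\theta$ gives a complex
\begin{equation}\label{eq_square}
0\to\textstyle\bigwedge^2\OO_Q^7\to\OO_Q^7\otimes\EE\to\Sym^2\EE\to\JJ^2(8)\to0 .
\end{equation}
We check that it is exact. The question is local, and we may discard split exact summands of $\theta$, since the symmetric square is a direct summand of the tensor square. Away from $X_1$ only a line bundle remains, and exactness is clear. At a point of $X_1$ there remains the Koszul resolution $\OO\to\OO^2$ of $\JJ=(f,g)$, where $f,g$ is a regular sequence. Its symmetric square is the usual resolution $\OO^2\to\OO^3$ of $(f,g)^2$.

Now $\Sym^2\EE=(\Sym^2\UU)^{\oplus2}\oplus(\UU\otimes\UU)$. By Lemma~\ref{lem_spinor}, $\Sym^2\EE$ and $\EE$ are $0$-regular. Also $\OO_Q$ is $1$-regular. So \eqref{eq_square} shows that $\JJ^2$ is $8$-regular. Moreover, since $H^1(\EE(-2))=H^2(\OO_Q(-2))=0$, it gives an injection
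\[
H^1(\Sym^2\EE\otimes\OO_Q(-2))\hookrightarrow H^1(\JJ^2(6)).
\]
The left side is nonzero by Lemma~\ref{lem_spinor}.

It remains to pass from $Q$ to $\PP^6$. At a point of $X_1$, let $q$ be a local equation of $Q$. Then $q$ is part of a basis of the free $\OO_{X_1}$-module $\II/\II^2$, so $\II^2:q=\II$. Hence there is an exact sequence
\[
0\to\II(-2)\to\II^2\to\JJ^2\to0.
\]
By (a), $\II(-2)$ is $6$-regular and $H^2(\II(4))=0$. Therefore $\II^2$ is $8$-regular, and $H^1(\II^2(6))$ surjects onto $H^1(\JJ^2(6))\neq0$. By \eqref{eq_reg}, this proves (b).
\end{proof}

\subsection{Pulling back by power maps}

By Proposition~\ref{prop_base}, $\reg(\II)=4$ and $\reg(\II^2)=8$. However, the first value is attained by $H^4$ and the second by $H^1$. We exploit this difference by substituting a regular sequence for the variables, a standard device (see e.g.\ \cite{GHMN} for its use with symbolic powers). Let
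\[
\varphi_d:\PP^r\to\PP^r,\qquad (x_0:\dots:x_r)\mapsto(x_0^d:\dots:x_r^d).
\]
This morphism is finite and flat.

\begin{lemma}\label{lem_pull}
For every coherent sheaf $\FF$ on $\PP^r$ and every $p\ge1$,
\[
t_p(\varphi_d^*\FF)=d\cdot t_p(\FF)+(r+1)(d-1).
\]
\end{lemma}

\begin{proof}
The monomials $x^\alpha$ with $\alpha\in\{0,\dots,d-1\}^{r+1}$ form a basis of $S$ over $\CC[x_0^d,\dots,x_r^d]$. By the projection formula,
\[
H^p\big((\varphi_d^*\FF)(t)\big)\cong\bigoplus_{|\alpha|\equiv t\ (\mathrm{mod}\ d)}H^p\Big(\FF\Big(\frac{t-|\alpha|}{d}\Big)\Big).
\]
The largest value of $|\alpha|$ is $(r+1)(d-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA} (a)]
Replace $X_1$ by a general translate under $\mathrm{PGL}_7$, and put $X=\varphi_d^{-1}(X_1)$. By Kleiman's transversality theorem \cite{Kl}, $X$ is smooth of pure dimension $3$. By flatness, $\II_X=\varphi_d^*\II$ and $\II_X^2=\varphi_d^*(\II^2)$.

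By Proposition~\ref{prop_base} (a) and Lemma~\ref{lem_pull},
\begin{equation}\label{eq_tX}
t_p(\II_X)=-\infty\quad(p=1,2,3,5),\qquad t_4(\II_X)=6d-7,\qquad t_6(\II_X)=-7.
\end{equation}
So $X$ is connected and arithmetically Cohen--Macaulay, and $\reg(\II_X)=6d-2$. In the same way, Proposition~\ref{prop_base} (b) gives
\[
t_p(\II_X^2)+p+1\le d(7-p)+7(d-1)+p+1=13d-5-(p-1)(d-1)
\]
for all $p\ge1$, with equality for $p=1$. Hence $t_1(\II_X^2)=13d-7$ and $\reg(\II_X^2)=13d-5$.
\end{proof}

\begin{remark}
The bound of \cite{EHL} on the saturation degree for curves does not extend to a general hyperplane section $X\cap H$ of this threefold. Indeed, let $M=S/I_X^2$, let $h$ be the equation of $H$, and let $t=13d-7$. Then $t$ is the top degree of $H^1_\mm(M)$, where $\mm$ is the irrelevant ideal. The exact sequence
\[
H^0_\mm(M/hM)_{t+1}\to H^1_\mm(M)_t\to H^1_\mm(M)_{t+1}=0
\]
shows that $H^0_\mm(M/hM)_{t+1}\ne0$. Since $X$ is arithmetically Cohen--Macaulay, $I_X$ restricts to the saturated ideal $I'$ of $X\cap H$ in $H$. Thus $\sdeg(I'^2)\ge13d-5>2\reg(I')$.
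\end{remark}

\subsection{Higher dimensions}

Cones over $X$ are singular, so we use Segre products instead. We first describe $H^1(\II_V^2(t))$ for a smooth projectively normal variety $V\subset\PP^N$ of positive dimension.

Let $y_0,\dots,y_N$ be the coordinates, $R_V$ the homogeneous coordinate ring, and $C_V\subset\CC^{N+1}$ the affine cone. Let $K_t(V)$ be the space of expressions $\sum g_i\,dy_i$, with $g_i\in(R_V)_{t-1}$, which restrict to the zero $1$-form on $C_V\setminus\{0\}$. The conormal sequence of $C_V\setminus\{0\}$ identifies $K_t(V)$ with $H^0((\II_V/\II_V^2)(t))$. Since $H^1(\II_V(t))=0$, we obtain
\begin{equation}\label{eq_forms}
H^1(\II_V^2(t))\cong K_t(V)\big/\{dF:F\in(I_V)_t\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmA} (b)]
Let $X$ be the threefold of (a), let $k=n-3\ge1$, and let $V=X\times\PP^k$ in the Segre embedding. Then $V$ is smooth and projectively normal. By \eqref{eq_tX} and the K\"unneth formula, the nonzero groups $H^p(\OO_V(t))$ with $p\ge1$ are those with
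\[
p=3,\quad 0\le t\le6d-7,\qquad\text{or}\qquad p=k+3,\quad t\le-k-1.
\]
Hence $\reg(\II_V)=\max\{6d-2,4\}=6d-2$.

The cone $C_V$ consists of the $7\times(k+1)$ matrices $x\,y^{T}$ with $x\in C_X$ and $y\in\CC^{k+1}$. Let $\rho$ send a matrix to its first column, and let $\iota$ send $x$ to the matrix $(x,0,\dots,0)$. These are linear maps with $\rho\iota=\mathrm{id}$. The map $\iota$ sends $C_X\setminus\{0\}$ into $C_V\setminus\{0\}$, and $\rho$ sends a dense open subset of $C_V$ into $C_X\setminus\{0\}$. So pulling back gives maps
\[
K_t(X)\xrightarrow{\ \rho^*\ }K_t(V)\xrightarrow{\ \iota^*\ }K_t(X)
\]
whose composite is the identity. Both maps take differentials of equations to differentials of equations. By \eqref{eq_forms}, $H^1(\II_X^2(t))$ is a direct summand of $H^1(\II_V^2(t))$. Taking $t=13d-7$ gives $\reg(\II_V^2)\ge13d-5$.
\end{proof}

\section{Toric varieties and unbounded regularity of powers}\label{sec_toric}

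The point configurations in this section contain a long progression which has neighbours only at its two ends. Polytopes fibred in segments were used in a related spirit in \cite{BDGM} to produce gaps of high degree in very ample polytopes. In our examples the coordinate ring has small regularity, and the high degrees appear only in the powers of the ideal.

\subsection{Two families of $3$-regular varieties}

Fix $b\ge6$.

\begin{definition}[The surface $Y_b$]
Let $S$ be the standard graded polynomial ring in the following variables. Each variable has a \emph{weight} $j$ and an \emph{exponent} $e$.
\[
\begin{array}{l|c|c}
\text{variable}&\text{weight}&\text{exponent}\\ \hline
x_0,\ x_1&0&0,\ 3\\
u_e\quad(0\le e\le4)&2&e\\
z_i\quad(0\le i\le b)&3&3i+1\\
z',\ z''&3&0,\ 3b+2\\
w_{j,e}\quad(4\le j\le7,\ 0\le e\le3+jb)&j&e
\end{array}
\]
Let $I$ be the kernel of the map $S\to\CC[\tau,v,s]$ which sends a variable of weight $j$ and exponent $e$ to $\tau v^js^e$. We put $R=S/I$ and $Y_b=\operatorname{Proj}R$.
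\end{definition}

We extend weight and exponent additively to monomials. The prime ideal $I$ is spanned by the differences of two monomials with the same degree, weight and exponent. We call these the \emph{binomials} of $I$. Note that no monomial of $S$ has weight $1$.

\begin{definition}[The fourfold $Z_b$]
Let $S'\subset S$ be the polynomial ring in all the variables except the $w_{j,e}$. Let $J$ be the kernel of the map $S'\to\CC[\lambda_1,\lambda_2,\lambda_3,s^{\pm1},\sigma]$ given by
\[
x_i\mapsto\lambda_1\sigma^i,\quad u_e\mapsto\lambda_2s^e,\quad z_i\mapsto\lambda_3\sigma^i,\quad z'\mapsto\lambda_3s^{-1},\quad z''\mapsto\lambda_3s\sigma^b.
\]
We put $Z_b=\operatorname{Proj}(S'/J)\subset\PP^{b+9}$.
\end{definition}

The substitution $\sigma=s^3$, $\lambda_1=\tau$, $\lambda_2=\tau v^2$, $\lambda_3=\tau v^3s$ shows that
\begin{equation}\label{eq_JI}
J\subset I.
\end{equation}

We will use the theorems of Hochster and Danilov--Stanley \cite[Theorem 6.3.5]{BH}: the semigroup ring of all lattice points of a pointed rational polyhedral cone is Cohen--Macaulay, and its canonical module is spanned by the interior lattice points. Consequently, if such a ring has dimension $D$, is finite over a standard graded polynomial ring, and has no interior point of degree less than $c$, then its regularity is at most $D-c$.

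\begin{proposition}\label{prop_3reg}
The surface $Y_b$ is $3$-regular. The fourfold $Z_b$ is projectively normal and $3$-regular.
\end{proposition}

\begin{proof}
(i) \emph{The surface.} Let $\overline R\supset R$ be the ring spanned by the monomials $\tau^tv^js^e$ with
\[
0\le j\le7t,\qquad 0\le e\le3t+jb.
\]
We claim that $R$ contains every such monomial with $j\ge4$. Put $l=\lceil j/7\rceil\le t$. Then $j$ is a sum of $l$ integers between $4$ and $7$. So the products of $l$ variables $w$ give all monomials of $\overline R$ of degree $l$ and weight $j$. Multiplication by monomials in $x_0,x_1$ then gives all those of degree $t$, which proves the claim.

Let $T=\CC[x_0,x_1]$, and let a subscript $[j]$ denote the part of weight $j$. By the claim,
\[
\overline R/R=\bigoplus_{j=0}^3\overline R_{[j]}/R_{[j]}
\]
as a $T$-module. The summand with $j=0$ is $T(-1)^2$. For $j=1,2,3$, decompose $\overline R_{[j]}$ and $R_{[j]}$ according to the exponent modulo $3$. Each nonzero piece is generated by monomials of degree $1$ whose exponents form a progression of difference $3$. For $R_{[2]}$ the progressions are $\{0,3\}$, $\{1,4\}$, $\{2\}$, and for $R_{[3]}$ they are $\{0\}$, $\{1,4,\dots,3b+1\}$, $\{3b+2\}$. Each piece is therefore a power of $(x_0,x_1)$, shifted so as to be generated in degree $1$, and has regularity $1$. It follows that $\overline R/R$ is a finite $T$-module of regularity at most $1$.

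The variables of positive weight act nilpotently on $\overline R/R$. So its local cohomology, and hence its regularity, is the same over $S$ as over $T$. Also $\overline R$ is finite over $S$, and $\reg\overline R\le 3-1=2$ by the fact recalled above. Thus
\[
\reg R\le\max\{\reg\overline R,\ \reg(\overline R/R)+1\}\le2,
\]
which means that $\reg I\le3$.

(ii) \emph{The fourfold.} In the plane of exponents of $(s,\sigma)$, consider
\[
P_1=\{0\}\times[0,1],\quad P_2=[0,4]\times\{0\},\quad P_3=\operatorname{conv}\{(-1,0),(0,0),(1,b),(0,b)\}.
\]
The variables of $S'$ correspond exactly to the lattice points of $P_1$, $P_2$ and $P_3$. We show that $S'/J$ is the semigroup ring of all lattice points of the cone
\[
\{(\alpha,\beta,\gamma,p)\in\mathbb R^5:\ \alpha,\beta,\gamma\ge0,\ p\in\alpha P_1+\beta P_2+\gamma P_3\}.
\]

Let $P$ be a convex polygon, possibly degenerate, such that each horizontal lattice line meeting $P$ contains a lattice point of $P$. For an integer $c\ge0$, each lattice point of $P+[0,c]\times\{0\}$ is then the sum of a lattice point of $P$ and one of the segment, as one sees line by line. The same holds in the vertical direction.

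Now let $\alpha,\beta,\gamma\ge0$ be integers. The horizontal condition holds for $\gamma P_3$, which is a lattice point or has all horizontal slices of length $\gamma\ge1$. The vertical condition holds for $\beta P_2+\gamma P_3$, because its bottom and top edges project onto $[-\gamma,4\beta]$ and $[0,4\beta+\gamma]$. Finally, each lattice point of $\gamma P_3$ is a sum of $\gamma$ lattice points of $P_3$, since a lattice polygon has a unimodular triangulation. This proves the assertion.

So $S'/J$ is normal of dimension $5$. An interior lattice point of the cone has $\alpha,\beta,\gamma\ge1$, hence degree at least $3$. Therefore $\reg(S'/J)\le2$.
\end{proof}

\subsection{Unsaturated elements of high degree}

We use the Hankel determinant, which is classically known to vanish doubly along the rational normal quartic. Put
\[
\Delta=\det\begin{pmatrix}u_0&u_1&u_2\\u_1&u_2&u_3\\u_2&u_3&u_4\end{pmatrix},\qquad q=u_0u_2-u_1^2.
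\]
All $2$-minors of this matrix lie in $J$. In particular $q,\Delta\in J$.

\begin{lemma}\label{lem_in}
For $0\le i\le b$, we have $z_i\Delta\in(I^2)^{\sat}$ in $S$ and $z_i\Delta\in(J^2)^{\sat}$ in $S'$.
\end{lemma}

\begin{proof}
Let $K$ be $I$ or $J$, and let $c_0,c_1,c_2$ be the columns of the matrix. Suppose that $y,y'$ are variables with $yu_{e+1}-y'u_e\in K$ for $0\le e\le3$. Then the entries of $yc_1-y'c_0$ lie in $K$, and
\[
y\Delta=\det(c_0,\ yc_1-y'c_0,\ c_2),\qquad y'\Delta=\det(y'c_0-yc_1,\ c_1,\ c_2).
\]
Expanding along the modified column shows that $y\Delta,\,y'\Delta\in K^2$.

This applies to the pairs $(u_l,u_{l+1})$, $(z',z_0)$ and $(z_b,z'')$, and for $K=I$ also to the pairs $(w_{j,l},w_{j,l+1})$. Hence $K^2:\Delta$ contains $K$ and every variable other than $x_0,x_1,z_1,\dots,z_{b-1}$. Modulo $K$ we have
\[
x_0^iz_i\equiv x_1^iz_0,\qquad x_1^{b-i}z_i\equiv x_0^{b-i}z_b,\qquad z_l^b\equiv z_0^{b-l}z_b^l.
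\]
So $K^2:z_i\Delta$ contains a power of every variable.
\end{proof}

The proof uses the relations at the two ends of the chain $z_0,\dots,z_b$. The next lemma shows that these relations are out of reach in a long range of degrees.

\begin{lemma}\label{lem_out}
Let $2\le a\le b/3$. Then
\[
F=x_0^{\,b-3a}\,q^{a-2}\,z_{b-a-1}\,\Delta
\]
does not belong to $I^a$.
\end{lemma}

\begin{proof}
The polynomial $F$ has degree $b-a$, weight $4a+1$ and exponent $3b-a$.

Let $B=\CC[\xi^{\pm1},p_0,p_1,p_2,\zeta]$. Define $p_e\in B$ for all $e\in\ZZ$ by the rule $p_{e+3}=\xi p_e$. Let $\psi:S\to B$ be the homomorphism with
\[
x_0\mapsto1,\quad x_1\mapsto\xi,\quad u_e\mapsto p_e,\quad z_i\mapsto\xi^i\zeta,\quad w_{4,e}\mapsto p_0p_e,\quad w_{5,e}\mapsto p_{e-1}\zeta,
\]
which sends $z'$, $z''$, $w_{6,e}$ and $w_{7,e}$ to $0$. We have $\psi(q)=p_0p_2-p_1^2$, and $\psi(\Delta)$ contains the term $-p_2^3$. So $\psi(F)\ne0$.

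Let $g$ be a binomial of $I$ of degree $t$ and exponent $e$. We determine when $\psi(g)$ can be nonzero in low weights. Below, $\mu$ stands for a monomial in $x_0,x_1$.
\begin{itemize}
\item[(i)] \emph{Weight at most $3$.} A monomial of exponent $e$ maps to $\xi^{e/3}$ in weight $0$ and to $p_e$ in weight $2$. In weight $3$ it maps to $\xi^{(e-1)/3}\zeta$ if $e\equiv1\pmod 3$, and to $0$ otherwise. Hence $\psi(g)=0$.
\item[(ii)] \emph{Weight $4$.} Every monomial $\mu w_{4,l}$ of exponent $e$ maps to $p_0p_e$. So if $\psi(g)\ne0$, then $g$ has a term $\mu u_lu_{l'}$. In that case $e\le3(t-2)+8=3t+2$.
\item[(iii)] \emph{Weight $5$.} Every monomial $\mu w_{5,l}$ or $\mu u_lz_i$ of exponent $e$ maps to $p_{e-1}\zeta$. So if $\psi(g)\ne0$, then $g$ has a term $\mu u_lz'$ or a term $\mu u_lz''$. In the first case $e\le3(t-2)+4=3t-2$. In the second case $e\ge3b+2$.
\end{itemize}

Suppose that $F\in I^a$. Then $F$ is a linear combination of products $G=\nu g_1\cdots g_a$, where $\nu$ is a monomial, the $g_i$ are binomials of $I$, and $G$ has the same degree, weight and exponent as $F$. Choose such a product with $\psi(G)\ne0$.

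By (i), every $g_i$ has weight at least $4$. The total weight is $4a+1$, and no monomial has weight $1$. So $\nu$ is a monomial in $x_0,x_1$, one of the $g_i$ has weight $5$, and the others have weight $4$. By (ii) and (iii), the exponent of $G$ is either at least $3b+2$, or at most
\[
3(b-a)+2(a-1)-2=3b-a-4.
\]
This is a contradiction, since the exponent of $G$ is $3b-a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The assertions on $3$-regularity and projective normality are Proposition~\ref{prop_3reg}.

(a) Since $q\in J\subset I$, Lemma~\ref{lem_in} shows that $F$ lies in $(I^a)^{\sat}$ and in $(J^a)^{\sat}$. By Lemma~\ref{lem_out} and \eqref{eq_JI}, it lies neither in $I^a$ nor in $J^a$. As $\deg F=b-a$, both saturation degrees exceed $b-a$.

(b) The ideal of $\widehat X$ is the extension of $I_X$ to a polynomial ring with one more variable $y$, so $\widehat X$ is $3$-regular. Let $M$ be the quotient of the original polynomial ring by $I_X^a$. The first local cohomology of $M[y]$ at the irrelevant ideal is
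\[
H^0_\mm(M)\otimes_\CC y^{-1}\CC[y^{-1}].
\]
By the proof of (a), it is nonzero in degree $b-a-1$. Thus $H^1(\II_{\widehat X}^a(b-a-1))\ne0$, and $\reg(\II_{\widehat X}^a)\ge b-a+1$.
\end{proof}

\section{Comments and Further Questions}\label{sec_questions}

\noindent\textsf{I. Higher powers for smooth varieties.} The method of Section~\ref{sec_smooth} gives a general criterion. For a coherent sheaf $\FF$ on $\PP^r$, put
\[
\kappa(\FF)=r+1+\max_{p\ge1}t_p(\FF).
\]
By Lemma~\ref{lem_pull}, $\reg(\varphi_d^*\FF)=d\,\kappa(\FF)+O(1)$ whenever $\kappa(\FF)$ is finite. So a single smooth variety with $\kappa(\II_X^a)>a\,\kappa(\II_X)$ yields smooth subschemes which violate the inequality for the $a$-th power by an arbitrarily large amount. For $X_1$ we have $\kappa(\II)=6$ and $\kappa(\II^2)=13$. We have not found such a variety for any $a\ge3$.

\begin{question}
Given $a\ge3$, is there a smooth variety with $\reg(\II_X^a)>a\cdot\reg(\II_X)$?
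\end{question}

\medskip
\noindent\textsf{II. The size of the failure.} In Theorem~\ref{thmA} (a), the ratio $\reg(\II_X^2)/\reg(\II_X)$ tends to $13/6$. By \cite{BEL}, it is at most $e+1$ for smooth varieties of codimension $e$. By Theorem~\ref{thmB}, it is unbounded for singular threefolds.

\begin{question}
Is $\reg(\II_X^2)/\reg(\II_X)$ bounded by an absolute constant as $X$ ranges over the smooth varieties of all dimensions and codimensions?
\end{question}

\medskip
\noindent\textsf{III. Normal varieties of small dimension.} All powers of the ideal of a rational normal scroll have linear resolutions \cite{BCV}. The fourfolds $Z_b$ show that normal toric rings can behave very differently as soon as the regularity of the ideal is three. The surfaces $Y_b$, on the other hand, are not normal.

\begin{question}
What is the smallest $n$ such that $\reg(I_X^2)$ is unbounded on some family of projectively normal $n$-folds of bounded regularity?
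\end{question}

By \cite{EHL} and Theorem~\ref{thmB}, this number lies between $2$ and $4$.

\begin{thebibliography}{GHMN}

\bibitem[BDGM]{BDGM} M. Beck, J. Delgado, J. Gubeladze and M. Micha{\l}ek, \emph{Very ample and Koszul segmental fibrations}, J. Algebraic Combin. 42 (2015), 165--182.

\bibitem[BEL]{BEL} A. Bertram, L. Ein and R. Lazarsfeld, \emph{Vanishing theorems, a theorem of Severi, and the equations defining projective varieties}, J. Amer. Math. Soc. 4 (1991), 587--602.

\bibitem[BCV]{BCV} W. Bruns, A. Conca and M. Varbaro, \emph{Maximal minors and linear powers}, J. Reine Angew. Math. 702 (2015), 41--53.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[Ch]{Ch} K. Chandler, \emph{Regularity of the powers of an ideal}, Comm. Algebra 25 (1997), 3773--3776.

\bibitem[Co]{Co} A. Conca, \emph{Regularity jumps for powers of ideals}, in: Commutative algebra, Lect. Notes Pure Appl. Math. 244, Chapman \& Hall/CRC, 2006, 21--32.

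\bibitem[EHL]{EHL} L. Ein, H. T. H\`a and R. Lazarsfeld, \emph{Saturation bounds for smooth varieties}, Algebra Number Theory 16 (2022); arXiv:2104.01218.

\bibitem[GGP]{GGP} A. V. Geramita, A. Gimigliano and Y. Pitteloud, \emph{Graded Betti numbers of some embedded rational $n$-folds}, Math. Ann. 301 (1995), 363--380.

\bibitem[GHMN]{GHMN} A. V. Geramita, B. Harbourne, J. Migliore and U. Nagel, \emph{Matroid configurations and symbolic powers of their ideals}, Trans. Amer. Math. Soc. 369 (2017), 7049--7066.

\bibitem[HNT]{HNT} L. T. Hoa, H. D. Nguyen and N. V. Trung, \emph{Saturation degree of powers of graded ideals}, arXiv:2610.26532.

\bibitem[Kl]{Kl} S. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem[Ot]{Ot} G. Ottaviani, \emph{Spinor bundles on quadrics}, Trans. Amer. Math. Soc. 307 (1988), 301--316.

\bibitem[Si]{Si} J. Sidman, \emph{On the Castelnuovo--Mumford regularity of products of ideal sheaves}, Adv. Geom. 2 (2002), 219--229.

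\bibitem[St]{St} B. Sturmfels, \emph{Four counterexamples in combinatorial algebraic geometry}, J. Algebra 230 (2000), 282--294.

\end{thebibliography}

\end{document}
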